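\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\supp}{Supp}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\wh{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Cospectral integral circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
So's conjecture asserts that the connection set of an integral circulant graph
is determined by its spectrum. The conjecture is disproved by an explicit
example, obtained by switching non-pure sets of the rational Schur ring over a
cyclic group. It is proved that the number of pairwise non-isomorphic integral
circulant graphs of order~$n$ with a common spectrum can be as large as
$2^{n^{c/\log\log n}}$, which is best possible up to the constant~$c>0$.
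Moreover, it is shown that the conjecture also fails for square-free orders
without small prime divisors.
\end{abstract}

\section{Introduction}

A graph is called {\it integral} if the eigenvalues of its adjacency matrix are
integers. By \cite{BM,So}, a circulant graph $\cay(\Z_n,S)$ is integral exactly
when the set $S\subset\Z_n\setminus\{0\}$ is {\it rational}, i.e. invariant
under multiplication by the units of~$\Z_n$. There are $2^{\tau(n)-1}$ such
sets, where $\tau(n)$ is the number of divisors of~$n$. The theory of Schur
rings (S-rings) shows that distinct rational sets give non-isomorphic
graphs~\cite{MKP}, see also~\cite{KK}. In 2006 W.~So~\cite{So} conjectured that
they even give graphs with distinct spectra.\medskip

Without integrality no statement of this kind is true~\cite{ET,GHM}. In the
integral case, however, all the results known to us point in the positive
direction. The conjecture was verified in~\cite{So} for $n<100$, for prime
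powers and for products of two primes, and further families of orders were
treated in~\cite{MS,LL}; for a survey see~\cite{LZ}. A weaker form, in which
every eigenvalue is labelled by the character affording it, was proposed by
J.~W.~Sander and T.~Sander~\cite{SS} and proved by
J.-C.~Schlage-Puchta~\cite{SP}. Our first result shows that the conjecture
itself is false.

\begin{theorem}\label{explicit}
Let $n$ be a multiple of the number
$$
2\cdot3^2\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31\cdot59
=35\,499\,206\,753\,010.
$$
Then there exist two non-isomorphic connected integral circulant graphs of
order~$n$ with the same spectrum.
\end{theorem}

The example is given in Section~\ref{even} and can be checked by hand. We do
not claim that its order is the least possible. The same construction produces
very large cospectral families.

\begin{theorem}\label{many}
There is a constant $c>0$ such that for infinitely many $n$ there exist at
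least $2^{n^{c/\log\log n}}$ pairwise non-isomorphic connected integral
circulant graphs of order~$n$ with the same spectrum.
\end{theorem}

Since $\tau(n)\le n^{O(1/\log\log n)}$, only the constant in this theorem can be
improved.\medskip

Both theorems exploit the symmetry of the spectrum of a bipartite graph and the
coincidence $\varphi(7)=\varphi(9)$. One might therefore hope to save the
conjecture by assuming that the order is odd, or square-free, or coprime to a
few small primes. The following theorem rules this out.

\begin{theorem}\label{odd}
For every $N$ there exist a square-free number $n$, all prime divisors of which
are greater than~$N$, and two non-isomorphic connected integral circulant
graphs of order~$n$ with the same spectrum.
\end{theorem}

We take the notion of purity from the paper~\cite{EP} of S.~Evdokimov and I.~Ponomarenko on
S-rings over products of Galois rings. A set is called {\it non-pure} there if
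it is a union of cosets of a non-zero ideal. Primitive characters separate the
subsets of a pure orbit \cite[Theorem~4.2]{EP}, but they vanish on non-pure
sets. In \cite[Section~10]{EP} non-purity is used to glue the orbits of two
different multiplier groups, taken on different strata of a product of coprime
components, into a single S-ring. Our construction has a similar shape. Our connection
sets differ by non-pure sets, so that most characters do not distinguish them
(Lemma~\ref{switch}). The remaining characters are split into strata by means
of coprime components, and the eigenvalues are matched by different rules on
different strata. The exchange of full and empty cosets, with all other cosets
partly filled, is also reminiscent of Godsil--McKay switching~\cite{GM}.\medskip

The gain from non-purity is that subsets of $\Z_n$ can be replaced by weight
functions. To prove Theorem~\ref{odd} we first find cospectral weight functions
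with arbitrary denominators (Section~\ref{fractional}). Then we make the
denominators coprime to the order of the group (Section~\ref{proofodd}), as is
needed for returning to sets. Both steps depend on a theorem about partitions
of a cyclic group into rational sets of prescribed sizes. It is stated in
Section~\ref{sizes} and proved in Section~\ref{proofflex}. The necessary facts
on rational S-rings are gathered in Section~\ref{rational}.\medskip

{\bf Notation.}
The set of positive divisors of $n$ is denoted by $D(n)$, and the Euler function
by~$\varphi$. For a finite set $D$ of positive integers we put
$\varphi(D)=\sum_{d\in D}\varphi(d)$ and call this number the {\it weight}
of~$D$.

For coprime $n$ and $m$ the groups $\Z_{nm}$ and $\Z_n\times\Z_m$ are
identified. Given functions $a$ on $\Z_n$ and $b$ on $\Z_m$ we set
$(a\otimes b)(x,y)=a(x)b(y)$.

The indicator function of the set of elements of order $d$ in a cyclic group is
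denoted by~$\xi_d$. We write $\delta$ for $\xi_1$, and $J$ for the function
identically equal to~$1$.

The support of a function $a$ is denoted by $\supp(a)$. A function with values
in $\{0,1,-1\}$ is called {\it ternary}.

\section{The rational S-ring over a cyclic group}\label{rational}

\subsection{Eigenvalues}
Denote by $\A_n$ the $\Q$-span of the functions $\xi_d$, $d\in D(n)$, on~$\Z_n$.
This is the S-ring of all rational sets, taken with coefficients in~$\Q$. For
$a\in\A_n$ and $e\in D(n)$ put
$$
\wh a(e)=\sum_{x\in\Z_n}a(x)\chi(x),
$$
where $\chi$ is any of the $\varphi(e)$ characters of order~$e$. This number is
rational and does not depend on the choice of~$\chi$. The sum $c_e$ of all
characters of order $e$ (the Ramanujan sum) is an integer-valued element
of~$\A_n$. We have $\wh c_e(e)=n$, and $\wh c_e(d)=0$ for $d\ne e$. Thus
$a\mapsto\wh a$ is a linear bijection from $\A_n$ onto $\Q^{D(n)}$, and
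\begin{equation}\label{fourier}
a=\frac1n\sum_{e\in D(n)}\wh a(e)c_e,\qquad
\sum_{x\in\Z_n}a(x)^2=\frac1n\sum_{e\in D(n)}\varphi(e)\wh a(e)^2.
\end{equation}
If $a$ is integer-valued, then so is $\wh a$. If all values of $\wh a$ belong to
$n\Z$, then $a$ is integer-valued. Furthermore, $\wh\delta=1$ and $J=c_1$. For
coprime $n,m$ and $a\in\A_n$, $b\in\A_m$ we have $a\otimes b\in\A_{nm}$ and
$$
\wh{a\otimes b}\,(ed)=\wh a(e)\wh b(d),\qquad e\in D(n),\ d\in D(m).
$$

\subsection{Spectra}
It is convenient to record multisets of rational numbers in the ring
$\Q[z^\Q]$ of finite sums $\sum_t\alpha_tz^t$ with $t,\alpha_t\in\Q$. The
{\it spectrum} of $a\in\A_n$ is defined to be
$$
\sigma(a)=\sum_{e\in D(n)}\varphi(e)z^{\wh a(e)}.
$$
For the indicator function of a rational set $S$ this is the spectrum of
$\cay(\Z_n,S)$.

\begin{lemma}\label{shift}
Let $a,a',h\in\A_n$ and $\sigma(a)=\sigma(a')$. Suppose that $\wh h(e)=0$
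whenever $\wh a(e)\ne\wh{a'}(e)$. Then $\sigma(a+h)=\sigma(a'+h)$.
\end{lemma}
\begin{proof}
Each $e\in D(n)$ makes the same contribution to $\sigma(a+h)-\sigma(a'+h)$ as
to $\sigma(a)-\sigma(a')$.
\end{proof}

\begin{lemma}\label{graphs}
Suppose that $k$ distinct rational subsets of $\Z_n\setminus\{0\}$ give
cospectral graphs. Then for any multiple $n'$ of $n$ there exist $k$ pairwise
non-isomorphic connected integral circulant graphs of order $n'$ with the same
spectrum.
\end{lemma}
\begin{proof}
The preimages of our sets in $\Z_{n'}$ are distinct and rational. Passing to
them multiplies the eigenvalues by $n'/n$ and adds $n'-n$ zeros. Cospectral
regular graphs have the same number of components and cospectral complements.
So, taking complements if necessary, we may assume that all the graphs are
connected. Finally, it is proved in~\cite{MKP} that if two circulant graphs are
isomorphic, then for each $d$ the elements of order $d$ in their connection sets
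form sets differing by a unit multiplier. For rational connection sets this
means equality.
\end{proof}

\subsection{Switching of non-pure sets}
Denote by $\Sigma(M)$ the set of cardinalities of rational subsets of $\Z_M$;
in other words,
$$
\Sigma(M)=\{\varphi(D):\ D\subset D(M)\}.
$$
For each $s\in\Sigma(M)$ fix a rational set $Y_s\subset\Z_M$ of cardinality~$s$.
Let $M$ be coprime to~$n$. We say that $b\in\A_n$ is {\it $M$-admissible} if
$b(x)\in\Sigma(M)$ for all $x\ne0$. In this case
$$
S(b)=\bigcup_{x\ne0}\{x\}\times Y_{b(x)}
$$
is a rational subset of $\Z_{nM}\setminus\{0\}$.

\begin{lemma}\label{switch}
Let $b,b'\in\A_n$ be distinct $M$-admissible functions such that $b(0)=b'(0)$
and $\sigma(b)=\sigma(b')$. Suppose that
\begin{equation}\label{fullempty}
b(x)\ne b'(x)\quad\Rightarrow\quad\{b(x),b'(x)\}=\{0,M\}.
\end{equation}
Then $S(b)$ and $S(b')$ are distinct sets that give cospectral graphs.
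\end{lemma}
\begin{proof}
The sets are obviously distinct. Let $\chi$ and $\psi$ be characters of $\Z_n$
and $\Z_M$. The eigenvalue of the first graph corresponding to
$\chi\otimes\psi$ is
$$
\sum_{x\ne0}\chi(x)\sum_{y\in Y_{b(x)}}\psi(y).
$$
If $\psi$ is non-trivial, then its sums over $Y_0=\emptyset$ and $Y_M=\Z_M$ both
vanish. By~(\ref{fullempty}) the second graph has the same eigenvalue at
$\chi\otimes\psi$. If $\psi$ is trivial and $\chi$ has order~$e$, then the two
eigenvalues are $\wh b(e)-b(0)$ and $\wh{b'}(e)-b'(0)$. As $\chi$ varies, these
run over the same multiset.
\end{proof}

\section{Sizes of rational sets}\label{sizes}

For the first two theorems we need only the following computation.

\begin{lemma}\label{numbers}
Let $M=5\cdot11\cdot13\cdot17\cdot19\cdot23=5311735$ and $k=770825$. Then
$\Sigma(M)$ contains the numbers $6k$, $(M\pm k)/2$, $(M\pm3k)/2$ and
$(M\pm5k)/2$.
\end{lemma}
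\begin{proof}
The set $\Sigma(M)$ is invariant under $s\mapsto M-s$, and
$(M+k)/2=3041280=\varphi(M)$. Consider the following subsets of $D(M)$:
\begin{align*}
D_1&=\{M,\ M/5,\ 5\cdot11\cdot13\cdot19,\ 5\cdot19\cdot23,\ 13\cdot23,\ 17,\ 1\},\\
D_2&=\{M/11,\ M/13,\ M/19,\ 11\cdot13\cdot17,\ 17\cdot23,\ 5,\ 1\},\\
D_3&=\{M/11,\ M/17,\ M/19,\ 5\cdot13\cdot19\cdot23,\ 13\cdot17\cdot19,\
5\cdot17\cdot19,\ 1\}.
\end{align*}
Their weights are
\begin{align*}
3041280+760320+8640+1584+264+16+1&=3812105=(M+3k)/2,\\
304128+253440+168960+1920+352+4+1&=728805=(M-5k)/2,\\
304128+190080+168960+19008+3456+1152+1&=686785=M-6k.\qedhere
\end{align*}
\end{proof}

If $m$ is odd, then $1$ is the only divisor of $m$ with odd weight. So in any
partition of $D(m)$ exactly one class has odd weight. We need numbers for which
this is the only restriction on partitions into large classes.

\begin{definition}
An odd number $m$ is called $k$-flexible if for any integers
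$a_1,\ldots,a_s\ge m/k$ with sum $m$, exactly one of which is odd, there is a
partition of $D(m)$ into classes of weights $a_1,\ldots,a_s$.
\end{definition}

A $k$-flexible number is clearly $k'$-flexible for all positive $k'\le k$.

\begin{theorem}\label{flex}
For every integer $N\ge2$ there exists an $N$-flexible square-free number $m>1$
such that $m\equiv1\pmod N$ and all prime divisors of $m$ are greater than~$N$.
\end{theorem}

We postpone the proof to Section~\ref{proofflex}. By taking for $N$ a large
multiple of finitely many given numbers, we can make $m$ arbitrarily large and
congruent to $1$ modulo each of them. In particular, $m$ is then coprime to
them. We will use the theorem in this form.

\section{Graphs of even order}\label{even}

Let $M$ and $k$ be as in Lemma~\ref{numbers}. Theorems~\ref{explicit}
and~\ref{many} will be deduced from the following statement.

\begin{theorem}\label{family}
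Let $r$ be coprime to $126M$, and let ${\cal B}\subset\A_r$ be a set of ternary
functions. Suppose that $\wh B(1)=0$ for all $B\in{\cal B}$, and that neither
the set $\supp(B)$ nor the function $|\wh B|$ depends on $B\in{\cal B}$. Then
there exist $|{\cal B}|$ distinct rational subsets of
$\Z_{126rM}\setminus\{0\}$ that give cospectral graphs.
\end{theorem}
\begin{proof}
Consider the elements $u=\xi_3+\xi_7+\xi_{63}$ and $v=c_7+c_9$ of $\A_{63}$. In
the following table the values of $u,v$ are taken at an element of order~$d$,
and those of $\wh u,\wh v$ at the divisor~$d$.
$$
\begin{array}{c|rrrrrr}
d&1&3&9&7&21&63\\ \hline
\varphi&1&2&6&6&12&36\\
u&0&1&0&1&0&1\\
v&12&3&6&5&-4&-1\\
\wh u&44&-10&5&-5&4&-2\\
\wh v&0&0&63&63&0&0
\end{array}
$$
Let $\beta$ be the indicator function of the common support of the functions
in~${\cal B}$. For $B\in{\cal B}$ define $a_B\in\A_{63r}$ by
$$
a_B=\frac M2\,u\otimes B+\frac k2\,v\otimes\beta+w\otimes J,
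$$
where $w\in\A_{63}$ is given in the next table. If $B(y)=0$, then
$a_B(x,y)=w(x)$. The other values of $a_B$ are listed in the last column.
$$
\begin{array}{c|c|c}
\text{order of }x&w(x)&a_B(x,y)\ \text{for}\ B(y)\ne0\\ \hline
1&0&6k\\
3&(M-3k)/2&M(1+B(y))/2\\
9&(M-3k)/2&(M+3k)/2\\
7&(M-5k)/2&M(1+B(y))/2\\
21&(M-k)/2&(M-5k)/2\\
63&(M+k)/2&M(1+B(y))/2
\end{array}
$$
Put $b_B=\xi_2\otimes a_B\in\A_{126r}$, where the first factor is a function
on~$\Z_2$. By Lemma~\ref{numbers} and the table, the functions $b_B$ are
$M$-admissible and pairwise distinct, and any two of them
satisfy~(\ref{fullempty}). Also $b_B(0)=0$. In view of Lemma~\ref{switch} it
remains to check that $\sigma(b_B)$ does not depend on~$B$.

The eigenvalues of $\xi_2$ are $1$ and $-1$. So $\sigma(b_B)$ is determined by
the multiset of the numbers $|\wh a_B(ef)|$ with multiplicities
$\varphi(e)\varphi(f)$, where $e\in D(63)$ and $f\in D(r)$. If $f=1$, then
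$\wh a_B(ef)$ does not depend on $B$, because $\wh B(1)=0$. If $f\ne1$, then
$\wh J(f)=0$ and
$$
2\,\wh a_B(ef)=M\wh u(e)\wh B(f)+k\,\wh v(e)\wh\beta(f).
$$
For $e\notin\{7,9\}$ the absolute value of this number is
$M|\wh u(e)|\,|\wh B(f)|$, which does not depend on~$B$. For $e=9$ and $e=7$ we
get the two numbers
$$
63k\,\wh\beta(f)\pm5M\wh B(f),
$$
each with multiplicity $6\varphi(f)$. As an unordered pair they do not depend
on $B$ either.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{explicit}]
Let $r=29\cdot31\cdot59$ and $B=\xi_{29}+\xi_{31}-\xi_{59}\in\A_r$. Then
$\wh B(1)=28+30-58=0$. Apply Theorem~\ref{family} to ${\cal B}=\{B,-B\}$, and
then Lemma~\ref{graphs}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{many}]
By a {\it quadruple} we mean four distinct primes with $p_1+p_2=p_3+p_4$.
Any $s$ primes not exceeding $x$ contain a quadruple as soon as
$\binom s2>2x$. Hence, by the prime number theorem, the interval $(23,x]$
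contains $2j$ pairwise disjoint quadruples, where $j=(1/8+o(1))x/\log x$. Each
quadruple yields a non-zero ternary function
\begin{equation}\label{quad}
A=\xi_{p_1}+\xi_{p_2}-\xi_{p_3}-\xi_{p_4}\in\A_{p_1p_2p_3p_4},\qquad
A(0)=\wh A(1)=0.
\end{equation}
Denote these functions by $A_i,A'_i$, $i=1,\ldots,j$. On the product of the
domains of $A_i$ and $A'_i$ put
$$
C_{i,0}=A_i\otimes J,\qquad C_{i,1}=\delta\otimes A'_i.
$$
By~(\ref{quad}) the supports of $C_{i,0}$ and $C_{i,1}$ are disjoint. The
supports of $\wh C_{i,0}$ and $\wh C_{i,1}$ are also disjoint, and do not
contain~$1$. Let $r$ be the product of our $8j$ primes. Then the $2^j$ non-zero
ternary functions
$$
C_\alpha=C_{1,\alpha_1}\otimes\cdots\otimes C_{j,\alpha_j}\in\A_r,\qquad
\alpha\in\{0,1\}^j,
$$
have pairwise disjoint supports, and so do the functions $\wh C_\alpha$.
Moreover, $\wh C_\alpha(1)=0$. Therefore the set ${\cal B}$ of all sums
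$\sum_\alpha\pm C_\alpha$ satisfies the hypothesis of Theorem~\ref{family}. By
Lemma~\ref{graphs} we get $2^{2^j}$ graphs of order $n=126rM$ as required. Since
$\log n\le(1+o(1))x$, we have $j\ge(1/8-o(1))\log n/\log\log n$, and the theorem
follows.
\end{proof}

\section{Fractional pairs}\label{fractional}

After division by $M$, the functions in Lemma~\ref{switch} become weight
functions whose denominators are coprime to~$n$. In this section we drop the
restriction on the denominators.

\begin{definition}\label{pair}
Let $a,u\in\A_n$. We say that $(a,u)$ is a fractional pair on $\Z_n$ if
\begin{enumerate}
\item[{\rm (1)}] $u$ is a non-zero ternary function and $u(0)=\wh u(1)=0$,
\item[{\rm (2)}] $a(x)=(1+u(x))/2$ for $x\in\supp(u)$, and
$|a(x)-1/2|\le1/10$ for all other~$x$,
\item[{\rm (3)}] $\sigma(a)=\sigma(a-u)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{pairs}
For every $N\ge2$ there exists a fractional pair on $\Z_n$ for some square-free
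$n$ all prime divisors of which are greater than~$N$.
\end{theorem}

We prove this after two lemmas. By the prime number theorem for arithmetic
progressions and the counting argument of Section~\ref{even}, there is a
quadruple $p_1,\ldots,p_4$ of primes greater than $N$ and congruent to $3$
modulo~$4$. Let $n_0=p_1p_2p_3p_4$, and let $A\in\A_{n_0}$ be defined
by~(\ref{quad}). Throughout the section $e$ runs over $D(n_0)$. Put
$$
\ell_e=\wh A(e)\in\Z,\qquad
F_e=\varphi(e)\,\frac{z^{\ell_e}-1}{z-1}\in\Z[z,z^{-1}].
$$
Then $\ell_1=0$ and
$(\ell_{p_1},\ell_{p_2},\ell_{p_3},\ell_{p_4})=(-p_1,-p_2,p_3,p_4)$.

For $P=\sum_t\alpha_tz^t$ we write $P(1)=\sum_t\alpha_t$ and
$P'(1)=\sum_tt\alpha_t$, and call $\{t:\ \alpha_t\ne0\}$ the support of~$P$. We
say that $P$ is a {\it distribution} if all $\alpha_t$ are non-negative and
$P(1)=1$. A distribution is {\it symmetric} if $\alpha_t=\alpha_{-t}$ for
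all~$t$. Note that
\begin{equation}\label{Fe}
F_e(1)=\varphi(e)\ell_e,\qquad F'_e(1)=F_e(1)\frac{\ell_e-1}2,\qquad
\sum_eF_e(1)=n_0A(0)=0.
\end{equation}
We are going to study the following system of equations for elements
$P_e\in\Q[z^\Q]$:
\begin{equation}\label{system}
\sum_eF_eP_e=0,\qquad P_e(1)=1,\quad P'_e(1)=-\ell_e/2\quad\text{for all }e.
\end{equation}

\begin{lemma}\label{signed}
System~(\ref{system}) has a solution in which every $P_e$ has integer
coefficients, exactly one of them odd.
\end{lemma}
\begin{proof}
Let $g$ be the greatest common divisor of the numbers $p_i-1$, and
$g_i=(p_i-1)/g$. Then $g$ is even and all $g_i$ are odd. Since
$g_1+g_2=g_3+g_4$, any three of the $g_i$ have greatest common divisor~$1$. Up
to a unit of the ring $\Lambda=\Z[z,z^{-1}]$, the element $F_{p_i}/g$ equals
$g_i\Phi_i$, where $\Phi_i=(z^{p_i}-1)/(z-1)$. By the Euclidean algorithm any two
of the $\Phi_i$ generate the unit ideal. Thus a maximal ideal of $\Lambda$
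contains at most two of the $g_i$ and at most one of the~$\Phi_i$. So it cannot
contain all four products $g_i\Phi_i$. It follows that
$$
g=\sum_eF_eG_e\quad\text{for some }G_e\in\Lambda.
$$

Put $t_{p_i}=\sum_{j<i}\ell_{p_j}$, and $t_e=0$ if $e$ is not a prime. We have
$F_1=0$. For composite $e$ the number $\varphi(e)$ is divisible by $g^2$, and
hence by~$2g$. Therefore modulo $2\Lambda$ we have
$$
\frac1g\sum_eF_ez^{t_e}\equiv
\sum_{i=1}^4\frac{z^{t_{p_i}+\ell_{p_i}}-z^{t_{p_i}}}{z-1}=0,
$$
because the last sum telescopes and $\sum_i\ell_{p_i}=0$. Besides,
$\sum_eF_ez^{t_e}$ vanishes at $z=1$ by~(\ref{Fe}). So it equals $2g(z-1)H$ for
some $H\in\Lambda$. The elements
$$
P_e=z^{t_e}-2(z-1)HG_e
$$
now have all the required properties, except that the numbers
$\mu_e=P'_e(1)+\ell_e/2$ may be non-zero.

Let $p=p_1$; then $F_p(1)\ne0$. For each $e\ne p$ in turn put
$s=-\mu_e/(2F_p(1))$, and replace $P_e$ and $P_p$ by
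$$
P_e+2F_p\,(z^s-1)\quad\text{and}\quad P_p-2F_e\,(z^s-1).
$$
This preserves the properties obtained so far and makes $\mu_e=0$ for all
$e\ne p$. Finally, differentiating the equality $\sum_eF_eP_e=0$ at $z=1$ and
using~(\ref{Fe}), we get $\sum_eF_e(1)\mu_e=0$. Thus $\mu_p=0$ as well.
\end{proof}

\begin{lemma}\label{positive}
Given a solution $(P_e)$ of~(\ref{system}), there is a solution $(Q_e)$ such
that every $Q_e$ is a distribution whose support contains that of~$P_e$.
\end{lemma}
\begin{proof}
Put $U_e=1$ if $\ell_e=0$, and otherwise
$$
U_e=\frac{z^{\ell_e/2}-z^{-\ell_e/2}}{\ell_e\,(z^{1/2}-z^{-1/2})}.
$$
Each $U_e$ is a symmetric distribution. Take one more symmetric distribution
$U$, and set
$$
Q_e=z^{-\ell_e/2}\,U\prod_{d\in D(n_0),\ d\ne e}U_d.
$$
Then $Q_e$ is a distribution and $Q'_e(1)=-\ell_e/2$. Moreover,
$$
(z-1)F_eQ_e=\varphi(e)\ell_e\cdot(z^{1/2}-z^{-1/2})\,U\prod_{d\in D(n_0)}U_d,
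$$
so $\sum_eF_eQ_e=0$ by~(\ref{Fe}). The condition on the supports holds as soon
as the support of $U$ contains a suitable finite set.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{pairs}]
Let $(P_e)$ and $(Q_e)$ be given by Lemmas~\ref{signed} and~\ref{positive}, and
let $\kappa$ be a common denominator of the coefficients of all~$Q_e$. Take a
multiple $N_1>n_0$ of $2\kappa$, and a number $m$ given by Theorem~\ref{flex}
for~$N_1$. The element
$$
R_e=P_e+(m-1)Q_e
$$
has integer coefficients with sum $m$, exactly one of which is odd. If $N_1$ is
large enough, then its support is that of $Q_e$, and its non-zero coefficients
are at least $m/(2\kappa)$. Since $m$ is $2\kappa$-flexible, there are functions
$\lambda_e:D(m)\to\Q$ such that
$$
R_e=\sum_{d\in D(m)}\varphi(d)z^{\lambda_e(d)}.
$$
Put $n=n_0m$ and $u=A\otimes\delta$. Then condition~(1) of Definition~\ref{pair}
holds, and $\wh u(ed)=\ell_e$. Define $v\in\A_n$ by
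$\wh v(ed)=\lambda_e(d)+\ell_e/2$. By~(\ref{system}),
$$
\sigma(v+u/2)-\sigma(v-u/2)=(z-1)\sum_eF_eR_e=0.
$$
Set $a=v+(u+J)/2$. Since $\wh u(1)=0$, condition~(3) follows from
Lemma~\ref{shift} with $h=J/2$.

To check condition~(2), note that for every $e$ we have
$$
\sum_{d\in D(m)}\varphi(d)\wh v(ed)=R'_e(1)+m\ell_e/2=0.
$$
As $c_{ed}(x,0)=c_e(x)\varphi(d)$, the first formula in~(\ref{fourier}) shows
that $v$ vanishes on the set $\Z_{n_0}\times\{0\}$, which contains $\supp(u)$.
Next, $\lambda_e(d)$ belongs to the support of $Q_e$, so $|\wh v|\le C$ for a
constant $C$ not depending on~$N_1$. By the second formula in~(\ref{fourier}),
the sum of the squares of the values of $v$ is at most~$C^2$. If $y\ne0$, then
the order of $(x,y)$ has a prime divisor greater than~$N_1$. Hence $v$ takes the
value $v(x,y)$ at least $N_1$ times, and $|v(x,y)|\le C/\sqrt{N_1}$. This is at
most $1/10$ for large~$N_1$.
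\end{proof}

\section{Proof of Theorem~\ref{odd}}\label{proofodd}

We may assume that $N\ge2$. Let $(a,u)$ be the fractional pair on $\Z_n$ given by
Theorem~\ref{pairs}, and let $\Delta$ be a positive integer such that $\Delta a$
is integer-valued. We write $b\equiv b'$ if the function $b-b'$ is
integer-valued. The denominators of $a$ will be cancelled by a family of
corrections. A single correction need not preserve cospectrality, but the whole
family does.

\begin{lemma}\label{corrections}
There exist $w_0,\ldots,w_{k-1}\in\A_n$, not necessarily distinct, such that
\begin{enumerate}
\item[{\rm (1)}] $w_i\equiv a$ for all $i$,
\item[{\rm (2)}] the functions $w_0$ and $\sum_iw_i$ vanish on $\supp(u)$,
\item[{\rm (3)}] the multiset $\{\wh w_0(e),\ldots,\wh w_{k-1}(e)\}$ depends
only on the class of $\wh a(e)$ modulo~$\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_0$ be equal to $0$ on $\supp(u)$ and to $a$ elsewhere. Since $a$ takes
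only the values $0$ and $1$ on $\supp(u)$, we have $w_0\equiv a$. In particular,
$\wh w_0(e)\in\wh a(e)+\Z$. Choose a multiple $H$ of $n$ greater than all
$|\wh w_0(e)|$. For integers $0\le s<2H$ and $0\le t<\Delta$ define
$w_{s,t}\in\A_n$ by the conditions
$$
\wh w_{s,t}(e)\in\wh w_0(e)+s+2H\Z,\qquad
\wh w_{s,t}(e)\in I_t=[-H+t/\Delta,\ H+t/\Delta).
$$
Then $w_{0,0}=w_0$. We claim that these $k=2H\Delta$ functions are as required.

All eigenvalues of $w_{s,t}-w_0-s\delta$ belong to $n\Z$, which proves~(1). For
fixed $e$ and $t$ the number $\wh w_{s,t}(e)$ runs exactly once over the set
$(\wh a(e)+\Z)\cap I_t$, which proves~(3). This set is an arithmetic progression
with $2H$ terms, difference $1$ and first term $-H+t/\Delta+\theta$, where
$\theta$ is the fractional part of $\wh a(e)-t/\Delta$. Since $\Delta\wh a(e)$ is
an integer, $\theta$ runs over $0,1/\Delta,\ldots,(\Delta-1)/\Delta$ as $t$
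varies. Therefore $\sum_{s,t}\wh w_{s,t}(e)$ does not depend on~$e$, i.e.
$\sum_{s,t}w_{s,t}$ is a multiple of~$\delta$. As $u(0)=0$, this proves~(2).
\end{proof}

By Theorem~\ref{flex} we can choose square-free $4k$-flexible numbers $m$ and
$q$ such that $n,m,q$ are pairwise coprime, all prime divisors of $mq$ are
greater than $N$, both $m-1$ and $q-1$ are divisible by $4k\Delta$, and $m$ is as
large as we wish. Put $K=J-\delta\in\A_q$ and
$$
a^*=a\otimes\delta\otimes K,\qquad u^*=u\otimes\delta\otimes K.
$$
These are elements of $\A_{nmq}$. Note that $\wh K(1)=q-1$, and $\wh K(f)=-1$ for
$f$ in the set $D^\#=D(q)\setminus\{1\}$. We distribute the corrections among the
characters of the two new components as follows.

\begin{lemma}\label{labels}
There is a mapping $\iota:D(m)\times D^\#\to\{0,\ldots,k-1\}$ such that
\begin{enumerate}
\item[{\rm (1)}] for every $f\in D^\#$ the function
$\sum_{d\in D(m)}\varphi(d)w_{\iota(d,f)}$ vanishes on $\supp(u)$,
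\item[{\rm (2)}] $\sum_{\iota(d,f)=i}\varphi(d)\varphi(f)=m(q-1)/k$ for
every~$i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=(m-1)/k$; this number is even. Put
$$
\alpha_0=\rho+1,\quad\beta_0=\rho+3-2k,\qquad
\alpha_i=\rho,\quad\beta_i=\rho+2\quad(0<i<k).
$$
Each of the sequences $(\alpha_i)$ and $(\beta_i)$ has sum $m$ and exactly one
odd term. For large $m$ all the terms are at least $m/(4k)$. So $D(m)$ has a
partition into classes of weights $\alpha_i$, and another one into classes of
weights~$\beta_i$. Similarly, the flexibility of $q$ gives a set $D\subset D(q)$
of even weight $(q-1)/(2k)$. By parity $D\subset D^\#$.

Let $\iota(d,f)$ be the index of the class containing $d$, taken in the first
partition if $f\notin D$ and in the second one if $f\in D$. Then the function
in~(1) is a linear combination of $w_0$ and $\sum_iw_i$. So statement~(1)
follows from Lemma~\ref{corrections}. The sum in~(2) equals
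\[
\frac{q-1}{2k}\bigl((2k-1)\alpha_i+\beta_i\bigr)
=\frac{q-1}{2k}(2k\rho+2)=\frac{m(q-1)}k.\qedhere
\]
\end{proof}

Define $w\in\A_{nmq}$ by
$$
w=\sum_{d\in D(m)}\ \sum_{f\in D^\#}w_{\iota(d,f)}\otimes c_d\otimes c_f,
$$
where $c_d\in\A_m$ and $c_f\in\A_q$ are the Ramanujan sums.

\begin{lemma}\label{glued}
The function $w$ has the following properties:
\begin{enumerate}
\item[{\rm (1)}] $w$ vanishes on $\supp(u^*)$,
\item[{\rm (2)}] $a^*+w$ is integer-valued,
\item[{\rm (3)}] $\sigma(Ma^*+w)=\sigma(Ma^*+w-Mu^*)$ for every integer $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any point of $\supp(u^*)$ has the form $(x,0,y)$ with $x\in\supp(u)$. Since
$c_d(0)=\varphi(d)$, statement~(1) follows from statement~(1) of
Lemma~\ref{labels}.

The Ramanujan sums are integer-valued, $\sum_dc_d=m\delta$, and
$\sum_{f\ne1}c_f=(q-1)\delta-K$. As $w_i\equiv a$ for all $i$, and $\Delta$
divides both $m-1$ and $q-1$, we obtain
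$$
w\equiv m\,a\otimes\delta\otimes\bigl((q-1)\delta-K\bigr)\equiv-ma^*\equiv-a^*.
$$
This proves statement~(2).

To prove statement~(3), let $h$ be either of the functions $a$ and $a-u$. We show
that the spectrum of $Mh\otimes\delta\otimes K+w$ is the same in both cases. The
eigenvalue of this function at the divisor $edf$, where $e\in D(n)$,
$d\in D(m)$, $f\in D(q)$, equals
$$
M(q-1)\wh h(e)\quad\text{if }f=1,\qquad\quad
-M\wh h(e)+mq\,\wh w_{\iota(d,f)}(e)\quad\text{if }f\ne1.
$$
By statement~(3) of Lemma~\ref{corrections} there is a function
$L:\Q\to\Q[z^\Q]$ of period~$1$ such that
$\sum_iz^{mq\,\wh w_i(e)}=L(\wh a(e))$ for all~$e$. Since $\wh u$ is
integer-valued, $L(\wh a(e))=L(\wh h(e))$. So by statement~(2) of
Lemma~\ref{labels} the spectrum in question is
$$
\sum_{e\in D(n)}\varphi(e)\Bigl(m\,z^{M(q-1)\wh h(e)}+
\frac{m(q-1)}k\,z^{-M\wh h(e)}L(\wh h(e))\Bigr).
$$
This expression depends only on $\sigma(h)$, and $\sigma(a)=\sigma(a-u)$.
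\end{proof}

We can now complete the proof of Theorem~\ref{odd}. By Theorem~\ref{flex} there
is an arbitrarily large square-free $4$-flexible number $M$, coprime to $nmq$,
such that $\Delta$ divides $M-1$ and all prime divisors of $M$ are greater
than~$N$. By flexibility, $\Sigma(M)$ contains all integers in the interval
$[M/4,3M/4]$. Put
$$
b=Ma^*+w+\frac{M-1}2\,J\otimes(J\otimes J-\delta\otimes K),\qquad b'=b-Mu^*.
$$
The eigenvalue of the last summand of $b$ at $edf$ can be non-zero only if
$e=1$, and in this case the eigenvalue of $u^*$ is zero. So
$\sigma(b)=\sigma(b')$ by Lemmas~\ref{glued} and~\ref{shift}. Since
$Ma^*+w=(M-1)a^*+(a^*+w)$, the functions $b$ and $b'$ are integer-valued. They
are distinct because $u^*\ne0$, and $b(0)=b'(0)$ because $u^*(0)=0$.

On the set $\supp(u^*)$ the last two summands of $b$ vanish. Hence on this set
$$
b=M(1+u^*)/2,\qquad b'=M(1-u^*)/2,
$$
and so condition~(\ref{fullempty}) holds. At any other point $b$ and $b'$
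coincide, and the value of $b-w$ is either $(M-1)/2$, or $Ma(x)$ for some
$x\notin\supp(u)$. The latter number lies between $2M/5$ and $3M/5$. The function
$w$ does not depend on~$M$. Therefore for large $M$ all values of $b$ outside
$\supp(u^*)$ belong to $[M/4,3M/4]$. Thus $b$ and $b'$ are $M$-admissible. By
Lemmas~\ref{switch} and~\ref{graphs} we get the required graphs, of square-free
order~$nmqM$.\qed

\section{Proof of Theorem~\ref{flex}}\label{proofflex}

We use Vinogradov's theorem in the following form (see \cite[Chapter~8]{Na}):
there is a constant $c>0$ such that every sufficiently large odd number $t$ has
at least $ct^2/\log^3t$ representations as a sum of three primes. Only $O(t)$ of
them involve a repeated prime, or a prime from a given set of bounded
cardinality. Applying this to $t$ and $t+2$, we find outside any finite set six
distinct primes forming two triples whose sums differ by~$2$.

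Put $L=2N$. Let $R$ be the union of $L$ pairwise disjoint sets of six primes of
this kind. Choosing one triple from each of them, we see that
\begin{equation}\label{reservoir}
\{\varphi(D):\ D\subset R\}\supset\{\alpha,\alpha+2,\ldots,\alpha+2L\}
\quad\text{for some even }\alpha.
\end{equation}
Take $N$ pairwise disjoint sets $R_1,\ldots,R_N$ of this form, and let
$\alpha_1,\ldots,\alpha_N$ be the corresponding numbers~$\alpha$. By Dirichlet's
theorem there is a set $R_0$, disjoint from them, that consists of one prime from
each invertible residue class modulo~$N$. The set $R_0\cup\cdots\cup R_N$ has at
most $h=6NL+N$ elements. We may choose all of them larger than the first $h+2$
primes exceeding~$N$.

Let $q_1<q_2<\cdots$ be the primes that exceed $N$ and do not belong to
$R_0\cup\cdots\cup R_N$. By Bertrand's postulate we have $q_1\le2N$, then
$q_{j+1}\le2q_j$ for $j\le h+1$, and $q_{j+1}\le2^{h+1}q_j\le q_1\cdots q_j$ for
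$j\ge h+2$. In all cases
$$
q_{j+1}\le Lq_1\cdots q_j,\qquad j\ge0.
$$
Denote by $T_j$ the set of all sums $\sum_d\varphi(d)t_d$, where $d$ runs over
$D(q_1\cdots q_j)$ and $t_d\in\{0,\ldots,L\}$. Then $T_0=\{0,\ldots,L\}$ and
$T_{j+1}=T_j+(q_{j+1}-1)T_j$. So by induction
\begin{equation}\label{interval}
T_j=\{0,1,\ldots,Lq_1\cdots q_j\}.
\end{equation}

Let $m_0$ be the product of the primes in $R_1\cup\cdots\cup R_N$, and let
$m_1=q_1\cdots q_j$. Put $m=m_0m_1r$, where $r\in R_0$ is chosen so that
$m\equiv1\pmod N$. The series $\sum1/q_j$ diverges, so $\varphi(m_1)/m_1\to0$ as
$j\to\infty$. Since $m_0r$ is bounded, we can fix $j$ for which
$\varphi(m)\le m_1$. Then every divisor of $m$ has weight at most~$m_1$. It
remains to show that $m$ is $N$-flexible.

Consider the pairwise disjoint sets
$$
E_i=\{pd:\ p\in R_i,\ d\in D(m_1)\}\subset D(m),\qquad i=1,\ldots,N.
$$
Their total weight is at most $m_0m_1<m/N$. By~(\ref{reservoir})
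and~(\ref{interval}), every even number in the interval
$$
I_i=[\alpha_im_1,\ (\alpha_i+2L)m_1]
$$
is the weight of a subset of~$E_i$. In particular, all elements of $I_i$ are less
than~$m/N$. Call a divisor of $m$ {\it free} if it differs from $1$ and belongs to
none of the~$E_i$.

Let $a_1,\ldots,a_s\ge m/N$ be integers with sum $m$, of which only $a_s$ is odd.
Then $s\le N$. Since $\sum_i\varphi(E_i)\le a_s-1$, the total weight of the free
divisors is at least $a_1+\cdots+a_{s-1}$. We construct the classes
$D_1,\ldots,D_{s-1}$ one after another. When $D_i$ is to be constructed, the free
divisors not yet used have total weight at least~$a_i$. Add them to $D_i$ one at
a time until the number $a_i-\varphi(D_i)$ falls into~$I_i$. This does happen,
because the number is initially above $I_i$ and decreases by at most $m_1$ at
each step. The number is even, so $D_i$ can be completed to a set of weight $a_i$
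by a subset of~$E_i$. Finally, the divisors outside
$D_1\cup\cdots\cup D_{s-1}$ form a class of weight~$a_s$.\qed

\end{document}
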